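# A short proof of fast relaxation for the random field Ising dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Alaoui, Eldan, Gheissari and Piana proved that weak spatial mixing in expectation implies algebraic relaxation of Glauber dynamics for the random field Ising model on $\mathbb Z^d$. We give a short, elementary proof that does not use stochastic localization. It yields more. Under the same hypothesis, the inverse spectral gap and the worst-case mixing time on $N$ sites are $N^{o(1)}$ with high probability. This was previously known under strong spatial mixing.

## 1. Introduction

Fix $d\ge2$ and $\beta>0$. Let $\Lambda\subset\mathbb Z^d$ be a set of $N$ sites with nearest-neighbour edges, for example $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. The random field Ising model is the measure
$$
\mu(\sigma)\propto\exp\Big(\beta\sum_{\{u,v\}\text{ edge}}\sigma_u\sigma_v+\sum_{v}h_v\sigma_v\Big),\qquad \sigma\in\{\pm1\}^\Lambda,
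$$
where the $h_v$ are independent real random variables. The symbols $\mathbb P$ and $\mathbb E$ refer to $h$. Variances, norms and inner products refer to $\mu$.

For $A\subset\Lambda$, let $\Pi_Af$ be the conditional expectation of $f$ given the spins outside $A$. Thus $\Pi_A$ is the heat-bath update of $A$. Glauber dynamics has semigroup and Dirichlet form
$$
P_t=\exp\Big(t\sum_v(\Pi_v-\mathrm{Id})\Big),\qquad \mathcal E(f)=\sum_v\|f-\Pi_vf\|^2 .
$$
The *relaxation time* $\tau$, or inverse spectral gap, is the least constant such that $\operatorname{Var}f\le\tau\,\mathcal E(f)$ for all $f$. The *mixing time* $t_{\rm mix}(\theta)$ is the first time at which the dynamics is within total variation distance $\theta$ of $\mu$ from every initial state.

Distances between sites are $\ell^\infty$ distances, and $B_r(v)$ is the ball in $\Lambda$ of radius $r$ about $v$. Put $\operatorname{osc}f=\max f-\min f$ and $x_v=\mathbf 1\{\sigma_v=+1\}$. The influence of the boundary of $B_r(v)$ on $v$ is
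$$
I_r(v)=\operatorname{osc}\big(\Pi_{B_r(v)}x_v\big).
$$
By monotonicity, this is the total variation distance between the laws of $\sigma_v$ under plus and minus boundary conditions on $B_r(v)$. It depends only on the fields in $B_r(v)$. *Weak spatial mixing in expectation* [1, Definition 1.1] is the condition
$$
\mathrm{WSM}(C):\qquad \mathbb E\,I_r(v)\le Ce^{-r/C}\quad\text{for all }v\in\Lambda,\ r\ge1 .
$$

### Previous results

El Alaoui, Eldan, Gheissari and Piana [1] consider i.i.d. symmetric fields. Their main theorem [1, Theorem 1.2] states that $\mathrm{WSM}(C)$ on $\Lambda_n$ implies inequality (1) below for *some* $\alpha,\kappa>0$ depending on $d,\beta,C$. They also prove:

- a worst-case mixing time bound $\exp(O((\log n)^{d-1}))$ under WSM;
- the existence of a polynomial-time sampler, if WSM holds on a family of cube-like domains growing to $\Lambda_n$ [1, Theorem 1.4];
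- $n^{o(1)}$ relaxation and mixing times under *strong* spatial mixing in expectation [1, Theorems 1.6 and 5.2].

Their proof of the main theorem increases the field by stochastic localization. It controls the covariance matrix along this process using a supermartingale property and a combinatorial trace estimate. It then proves a spectral gap at strong fields by coarse graining, and combines these inputs into a weak Poincaré inequality.

Han [2] treats more general bounded-degree graphs, and under WSM again obtains a weak Poincaré inequality. For non-random monotone systems, Martinelli and Olivieri [3] showed that WSM implies exponential relaxation. I know of no proof of [1, Theorem 1.2] simpler than the original, and of no earlier polynomial spectral gap bound under WSM in expectation alone when $d\ge3$.

### What is new

**Theorem 1.** *Assume $\mathrm{WSM}(C)$ on $\Lambda$. There is $K=K(d,\beta,C)$ such that, with*
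$$
\Phi(L)=\exp\big(KL^{(d-1)/d}(\log L)^{d-1}\big),
$$
*the following hold for every $L\ge2$ with probability at least $1-Ne^{-L}$:*

*(a) $\tau\le\Phi(L)$;*

*(b) $t_{\rm mix}(\theta)\le\Phi(L)\log^2(2N/\theta)$ for all $\theta\in(0,1)$.*

Part (a) is the bound that [1] proves under strong spatial mixing. It gives their main theorem with arbitrary exponents.

**Corollary 2.** *Assume $\mathrm{WSM}(C)$ on $\Lambda_n$. For **all** $\alpha,\kappa>0$ there is $K'=K'(d,\beta,C,\alpha,\kappa)$ such that, for every $\delta>0$, with probability at least $1-\delta$,*
$$
\operatorname{Var}(P_t\varphi)\le \frac{K'n^\kappa\operatorname{osc}(\varphi)^2}{\delta\,t^\alpha}\qquad\text{for all }\varphi\text{ and all }t>0. \tag{1}
$$

Sections 2–5 contain the whole proof of Theorem 1(a) and Corollary 2. Section 6, which they do not need, proves (b) and recovers the other two main theorems of [1].

**The idea.** Strong spatial mixing is normally needed because one block update gives no control near the boundary of the block. We instead update $d+1$ shifted grids of cubes in succession. Each site lies deep inside a cube during one of these updates, and monotonicity prevents the other updates from undoing the gain. A disagreement at one site therefore spreads a distance $O(r)$, and survives at $v$ with probability at most $I_r(v)$. The sites where $I_r(v)$ is not small form small clusters, and one more update erases the disagreements on them.

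Several ingredients have precedents. Lemma 3 is an elementary relative of the Peres–Winkler censoring inequality [4]. Updates of shifted tilings are used under strong spatial mixing in [5], and the cover by $d+1$ grids is standard in dimension theory. Updating bad clusters as blocks comes from [1, 6], and the scale $r\asymp\log L$ is that of [1]. The contraction step is a form of path coupling [7], and the passage from contraction to eigenvalues is M.-F. Chen's argument [8, Theorem 13.1].

### Standard facts

Sections 2–5 use only the following textbook facts about Ising measures. They hold for arbitrary fields.

- **Projection.** $\Pi_A$ is a Markov operator and an orthogonal projection in $L^2(\mu)$. If $B\subset A$, then $\Pi_A\Pi_B=\Pi_A$.
- **Markov property.** Given the spins outside $A$, the connected components of $A$ carry independent Ising models, with fields modified by the adjacent spins.
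- **Monotonicity.** $\Pi_A$ maps increasing functions to increasing functions. For one site this follows from $\beta>0$. In general, $\Pi_A$ is the limit of the powers of $\prod_{v\in A}\Pi_v$.
- **Tensorization.** The relaxation time of a product of Ising models is the largest relaxation time of a factor.

## 2. A sweep of $d+1$ grids

In Sections 2–4 the field is fixed and arbitrary. We write $+$ and $-$ for the two constant configurations.

**Lemma 3.** *If $f$ is increasing and $Q,A\subset\Lambda$, then $\operatorname{osc}(\Pi_Q\Pi_Af)\le\operatorname{osc}(\Pi_Qf)$.*

*Proof.* The function $g=\Pi_{A\cap Q}f$ is increasing and does not depend on the spins in $A\cap Q$. Let $\sigma$ equal $+1$ outside $Q$. An update of $A$ from $\sigma$ can only change spins in $A\cap Q$ and lower spins in $A\setminus Q$. Hence
$$
\Pi_Af(\sigma)=\Pi_Ag(\sigma)\le g(\sigma).
$$
Averaging over $\sigma\sim\mu(\,\cdot\mid +1\text{ outside }Q)$ gives
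$$
\Pi_Q\Pi_Af(+)\le\Pi_Qg(+)=\Pi_Qf(+).
$$
In the same way, $\Pi_Q\Pi_Af(-)\ge\Pi_Qf(-)$. Both $\Pi_Q\Pi_Af$ and $\Pi_Qf$ are increasing, so their extreme values are attained at $+$ and $-$. ∎

Fix an integer $r\ge1$ and put $b=(d+1)(2r+1)$. For $j=0,\dots,d$ let
$$
A_j=\{v\in\Lambda:\ v_i\not\equiv j(2r+1)\pmod b\ \text{ for all }i=1,\dots,d\}.
$$
Each component of $A_j$ lies in a cube with fewer than $b$ sites per side.

*Every ball $B_r(v)$ lies in some $A_j$.* Indeed, each of the $d$ intervals $[v_i-r,v_i+r]$ contains exactly one multiple of $2r+1$. So each interval rules out at most one of the $d+1$ values of $j$.

Define the sweep
$$
T=\Pi_{A_d}\cdots\Pi_{A_1}\Pi_{A_0}\Pi_{A_1}\cdots\Pi_{A_d}.
$$

**Lemma 4.** *The function $Tx_v$ depends only on spins within distance $(2d+1)b$ of $v$, and $\operatorname{osc}(Tx_v)\le I_r(v)$.*

*Proof.* By the Markov property, each of the $2d+1$ factors of $T$ increases the range of dependence by at most $b$.

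Next let $Q=B_r(v)$ and choose $j$ with $Q\subset A_j$. Since $\Pi_{A_j}=\Pi_{A_j}\Pi_Q$, we can write $T=T'\Pi_QT''$, where $T'$ and $T''$ are products of heat-bath updates. Then
$$
\operatorname{osc}(Tx_v)\le\operatorname{osc}(\Pi_QT''x_v)\le\operatorname{osc}(\Pi_Qx_v)=I_r(v).
$$
The first inequality holds because $T'$ is a Markov operator. For the second, remove the factors of $T''$ one at a time, from the left, using Lemma 3. ∎

## 3. Small components

For real $M\ge1$, consider all finite subgraphs of $\mathbb Z^d$, not necessarily induced, whose components have at most $M$ sites. Let $\gamma(M)$ be the supremum of the relaxation time at inverse temperature $\beta$ over these graphs and over all fields.

A bound of the following form is due to Cesi, Maes and Martinelli [6]. We give a direct proof using the Holley–Stroock perturbation argument [9].

**Lemma 5.** $\gamma(M)\le\exp\big(21\,d\beta M^{(d-1)/d}\big)$.

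*Proof.* Suppose that $\mu'$ is obtained from an Ising measure $\mu$ by deleting $q$ edges. Then $c\le\mu/\mu'\le ce^{2\beta q}$ for some $c>0$. Both $\operatorname{Var}f$ and $\|f-\Pi_vf\|^2$ have the form $\min_g\mu((f-g)^2)$. The minimum is over constants in the first case, and over functions not depending on $\sigma_v$ in the second. Therefore $\tau(\mu)\le e^{2\beta q}\tau(\mu')$.

By tensorization, $\gamma(M)=1$ for $M<2$, and in general it suffices to consider graphs with at most $M$ sites. Such a graph has at most $dM$ edges.

Let $M\ge2$ and $s=\lfloor(M/2)^{1/d}\rfloor\ge M^{1/d}/3$. Given a residue $a$ modulo $s$, delete every edge $\{u,u+e_i\}$ with $u_i\equiv a\pmod s$. The remaining components have at most $s^d\le M/2$ sites. Each edge is deleted for exactly one $a$, so some choice of $a$ deletes at most $dM/s\le3dM^{(d-1)/d}$ edges. Hence
$$
\gamma(M)\le\exp\big(6d\beta M^{(d-1)/d}\big)\,\gamma(M/2).
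$$
Iterate, using $(d-1)/d\ge\frac12$ and $6\sum_{i\ge0}2^{-i/2}<21$. ∎

## 4. A deterministic criterion

**Proposition 6.** *Let $r\ge1$, $b=(d+1)(2r+1)$ and $M\ge b^d$. Put*
$$
\varepsilon=(6d)^{-d-2}M^{-3},\qquad W=\{v\in\Lambda: I_r(v)>\varepsilon\}.
$$
*If every connected component of $W$ has at most $M$ sites, then $\tau\le4(d+2)^2\gamma(M)$.*

*Proof.* Let $\nabla_yf(\sigma)$ be the value of $f$ with $\sigma_y$ set to $+1$, minus its value with $\sigma_y$ set to $-1$. Let $\operatorname{Lip}f=\max_{y,\sigma}|\nabla_yf(\sigma)|$.

**Step 1: contraction.** We show that $S=\Pi_WT\,\Pi_W$ satisfies
$$
\operatorname{Lip}(Sf)\le\tfrac14\operatorname{Lip}f. \tag{2}
$$
Let $\operatorname{Lip}f\le1$ and $g=\Pi_Wf$. The function $g$ does not depend on the spins in $W$. Flipping a spin $v\notin W$ changes the conditional law on at most $2d$ components of $W$. Couple the other components identically. The two updated configurations then differ in at most $1+2dM\le3dM$ sites. Thus
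$$
|\nabla_vg|\le3dM\,\mathbf 1\{v\notin W\}. \tag{3}
$$

Put $G=3dM\sum_{v\notin W}x_v$. By (3), both $G+g$ and $G-g$ are increasing. Hence so are $TG+Tg$ and $TG-Tg$, which means that for every $y$,
$$
|\nabla_yTg|\le\nabla_yTG=3dM\sum_{v\notin W}\nabla_yTx_v .
$$
By Lemma 4, each term of the sum is at most $\varepsilon$, and the number of nonzero terms is at most $(2(2d+1)b+1)^d\le(6d)^dM$. By (3), applying $\Pi_W$ once more multiplies the Lipschitz constant by at most $3dM$. Altogether,
$$
\operatorname{Lip}(Sf)\le(3dM)^2(6d)^dM\varepsilon=\tfrac14 .
$$

**Step 2: the Poincaré inequality.** We have $S=U^*U$, where
$$
U=\Pi_{A_0}\Pi_{A_1}\cdots\Pi_{A_d}\Pi_W .
$$
So $S$ is self-adjoint, and it preserves the space of mean-zero functions. An eigenfunction in this space is not constant, so by (2) its eigenvalue is at most $\frac14$. Therefore $\|Uf\|^2=\langle f,Sf\rangle\le\frac14\|f\|^2$ whenever $\mu(f)=0$.

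Each projection has norm at most one, so telescoping the product $U$ gives, for such $f$,
$$
\tfrac12\|f\|\le\|f-Uf\|\le\sum_{A=A_0,\dots,A_d,W}\|f-\Pi_Af\| .
$$
Each of these $d+2$ sets $A$ has components of at most $M$ sites. Apply the definition of $\gamma(M)$ conditionally on the spins outside $A$, and average. This gives $\|f-\Pi_Af\|^2\le\gamma(M)\,\mathcal E(f)$. Hence $\operatorname{Var}f\le4(d+2)^2\gamma(M)\,\mathcal E(f)$. ∎

## 5. Proof of the main theorem

*Proof of Theorem 1(a).* Let $k=\lceil L\rceil$. We apply Proposition 6 with
$$
r=r_0+\lceil6C\log k\rceil,\qquad M=kb^d .
$$
By Markov's inequality and $\mathrm{WSM}(C)$, each site belongs to $W$ with probability at most $p=Ce^{-r/C}/\varepsilon$. Since $k^3\le e^{r/(2C)}$ and $b$ is linear in $r$, we can fix the integer $r_0=r_0(d,C)$ so large that
$$
b^{2d}p=C(6d)^{d+2}\,k^3b^{5d}e^{-r/C}\le e^{-1}\qquad\text{for all }k\ge2. \tag{4}
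$$

Suppose that a component $D$ of $W$ has more than $M$ sites. We select $v_1,\dots,v_k\in D$, starting from any $v_1$. For $i<k$, the balls $B_{2r}(v_1),\dots,B_{2r}(v_i)$ contain at most $kb^d=M$ sites in total, so they do not cover $D$. As $D$ is connected, it contains a site $v_{i+1}$ outside these balls and adjacent to one of them.

The selected sites have pairwise distances greater than $2r$. They form a connected set in the graph joining sites at distance exactly $2r+1$, which has degree at most $(4r+3)^d\le b^d$.

There are at most $Nb^{2dk}$ sets of $k$ sites with these two properties, because each is the range of a walk of $2(k-1)$ steps around a spanning tree. For each such set the balls $B_r(v_i)$ are disjoint, so the events $\{v_i\in W\}$ are independent. By (4),
$$
\mathbb P(W\text{ has a component with more than }M\text{ sites})\le N(b^{2d}p)^k\le Ne^{-L}. \tag{5}
$$
Outside this event, Proposition 6 and Lemma 5 give
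$$
\tau\le4(d+2)^2\exp\big(21d\beta\,k^{(d-1)/d}b^{d-1}\big).
$$
Since $k\le2L$ and $b=O_{d,C}(\log L)$, this is at most $\Phi(L)$ for a suitable $K$. ∎

*Proof of Corollary 2.* Since $\log\Phi(k)=o(k)$, Theorem 1(a) gives, for every $a>0$,
$$
\mathbb E\,\tau^a\le\Phi(2)^a+N\sum_{k\ge2}\Phi(k+1)^ae^{-k}\le K_aN,
$$
where $K_a$ depends only on $a,d,\beta,C$. Let $\eta=\min(1,\kappa/d)$. By Jensen's inequality and $N\le(3n)^d$,
$$
\mathbb E\,\tau^\alpha\le\big(\mathbb E\,\tau^{\alpha/\eta}\big)^\eta\le K''n^\kappa .
$$
By Markov's inequality, $\tau^\alpha\le K''n^\kappa/\delta$ with probability at least $1-\delta$. Finally, $e^{-x}\le(\alpha/x)^\alpha$ for $x>0$, so
$$
\operatorname{Var}(P_t\varphi)\le e^{-2t/\tau}\operatorname{Var}\varphi\le(\alpha\tau/t)^\alpha\operatorname{osc}(\varphi)^2 .
$$
This proves (1) with $K'=\alpha^\alpha K''$. ∎

## 6. Mixing time and further consequences

*Proof of Theorem 1(b).* We keep the parameters of Section 5 and work outside the event in (5), so that (2) holds. We approximate powers of $S$ by censored Glauber dynamics.

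**Censoring.** Let $f$ be increasing. The inequality of Peres and Winkler [4] says that deleting factors from a product $\Pi_{v_1}\cdots\Pi_{v_m}f$ can only increase its value at $+$ and decrease its value at $-$.

We recall the proof, in the form given in [10]. With $\rho=\mathbf 1_{\{+\}}/\mu(+)$, the value at $+$ is $\langle F,\Pi_{v_i}H\rangle$, where
$$
F=\Pi_{v_{i-1}}\cdots\Pi_{v_1}\rho,\qquad H=\Pi_{v_{i+1}}\cdots\Pi_{v_m}f
$$
are increasing. Two increasing functions of one spin have nonnegative covariance, so $\langle F,\Pi_{v_i}H\rangle\le\langle F,H\rangle$. The argument at $-$ is symmetric.

**Mixing on one component.** Consider Glauber dynamics on a set of at most $M$ sites, with the outside spins frozen. We claim that its mixing time to accuracy $\frac14$ is at most
$$
t_M=\log(8M)+(4d\beta M+2)\gamma(M).
$$
With probability at least $\frac78$, every site is updated by time $\log(8M)$. Condition on a sequence of updated sites for which this happens.

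Let $p_v(\pm1)$ be the maximum, over the neighbouring spins, of the probability that an update at $v$ outputs $\pm1$. By considering the last update of each site, the probability of being in state $\xi$ at time $\log(8M)$ is at most $\prod_vp_v(\xi_v)$. Changing the neighbouring spins changes an update probability by a factor of at most $e^{8d\beta}$. By the chain rule, the equilibrium probability of $\xi$ is therefore at least $e^{-8d\beta M}\prod_vp_v(\xi_v)$.

So the conditional law at time $\log(8M)$ has density at most $e^{8d\beta M}$ with respect to equilibrium. This density is within $L^2$ distance $e^{4d\beta M}$ of $1$. At time $t_M$ that distance is at most $e^{-2}$, so the total variation distance is less than $\frac18$. The claim follows.

**Simulation of $S$.** Let $\ell\ge1$ be an integer and let $A$ be one of $A_0,\dots,A_d,W$. Run the dynamics for time $\ell t_M$, suppressing all updates outside $A$. By submultiplicativity [8, §4.5], each component of $A$ ends within total variation distance $2^{-\ell}$ of its conditional equilibrium. The resulting kernel is thus within $N2^{-\ell}$ of $\Pi_A$ from every initial state.

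Replace each of the $(2d+3)\ell$ factors of $S^\ell$ by such a kernel. This gives a censored dynamics of duration $t=(2d+3)\ell^2t_M$. Apply the censoring inequality conditionally on the Poisson clocks, and then (2), to obtain
$$
P_tx_v(+)-P_tx_v(-)\le\operatorname{osc}(S^\ell x_v)+2(2d+3)\ell N2^{-\ell}\le(4d+7)\ell N2^{-\ell}.
$$
By the monotone coupling, the worst-case total variation distance at time $t$ is at most the sum of the left side over $v$. This sum is at most $\theta$ for some $\ell=O_d(\log(2N/\theta))$. Lemma 5 now gives (b), after increasing $K$. ∎

**Sampling ([1, Theorem 1.4]).** Given $\theta,\delta\in(0,1)$, take $L=2+\log(N/\delta)$ and $t=\Phi(L)\log^2(4N/\theta)$. Run Glauber dynamics from any state for time $t$, stopping early if the number of updates exceeds $2Nt+\log(2/\theta)$. By the Chernoff bound for a Poisson variable, stopping early has probability at most $\theta/2$.

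With probability at least $1-\delta$ over $h$, the output is therefore within $\theta$ of $\mu$ in total variation. For $\theta,\delta\ge N^{-O(1)}$, this uses $N^{1+o(1)}$ single-site updates. WSM is needed only on $\Lambda_n$ itself.

**Strong spatial mixing ([1, Theorem 1.6]).** Strong spatial mixing in expectation concerns the effect on $\sigma_v$ of flipping one boundary spin $z$ of a box, maximized over the other boundary spins. It bounds the expectation of this effect by $Ce^{-\operatorname{dist}(v,z)/C}$. We read the condition as it is used in [1, Section 5], for all $v\in\Lambda_n$ and for boxes intersected with $\Lambda_n$.

Flipping the boundary spins of $B_r(v)$ one at a time gives
$$
\mathbb E\,I_r(v)\le2d(2r+1)^{d-1}Ce^{-r/C},
$$
which implies WSM with a larger constant. For $L\ge\log N$, Theorem 1 applied with $2L$ gives $\tau\le\exp(L^{(d-1)/d+o(1)})$ with probability at least $1-e^{-L}$. For $L$ a constant multiple of $\log n$, it also gives mixing time $n^{o(1)}$. These are the two assertions of [1, Theorem 1.6].

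## References

[1] A. El Alaoui, R. Eldan, R. Gheissari and A. Piana, *Fast relaxation of the random field Ising dynamics*, arXiv:2311.06171.

[2] Y. Han, *Glauber dynamics for random field Ising models on bounded degree graphs and MLSI*, arXiv:2605.02002.

[3] F. Martinelli and E. Olivieri, *Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case*, Comm. Math. Phys. 161 (1994).

[4] Y. Peres and P. Winkler, *Can extra updates delay mixing?*, Comm. Math. Phys. 323 (2013).

[5] A. Blanca, P. Caputo, A. Sinclair and E. Vigoda, *Spatial mixing and nonlocal Markov chains*, Random Structures & Algorithms 55 (2019).

[6] F. Cesi, C. Maes and F. Martinelli, *Relaxation of disordered magnets in the Griffiths' regime*, Comm. Math. Phys. 188 (1997).

[7] R. Bubley and M. Dyer, *Path coupling: a technique for proving rapid mixing in Markov chains*, Proc. 38th FOCS (1997).

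[8] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., American Mathematical Society, 2017.

[9] R. Holley and D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models*, J. Stat. Phys. 46 (1987).

[10] J. A. Fill and J. Kahn, *Comparison inequalities and fastest-mixing Markov chains*, Ann. Appl. Probab. 23 (2013).
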